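\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Baire}{\Nat^{\Nat}}
\newcommand{\Cantor}{\{0,1\}^{\Nat}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\lh}[1]{\lvert#1\rvert}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\RCAo}{\mathrm{RCA}_0^{\omega}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\RT}{\mathrm{RT}^2_2}
\newcommand{\SRT}{\mathrm{SRT}^2_2}
\newcommand{\COD}{\mathrm{COD}}
\newcommand{\CODs}{\mathrm{COD}_{\sigma}}
\newcommand{\BDN}{\mathrm{BD}\text{-}\mathrm{N}}
\newcommand{\BDs}{\mathrm{BD}_{\mathrm{seq}}}
\newcommand{\BDt}{\mathrm{BD}_{\mathrm{tree}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathfrak{A}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
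\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Codes of continuous functions, Ishihara's boundedness principle,
and Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Second-order arithmetic handles a continuous function through a code, which
amounts to a continuous modulus of continuity. Weak K\"onig's lemma ($\WKL$) is
known to provide codes on compact domains, and arithmetical comprehension
provides them on all complete separable metric spaces. We determine exactly
which second-order axioms, added to $\WKL$ in Kohlenbach's base theory, prove
that every continuous function has a code. For $\sigma$-compact spaces, they are
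the axioms that imply a sequential form of Ishihara's boundedness principle
$\BDN$. We show that this principle follows from stable Ramsey's theorem for
pairs, although not from $\WKL$. For arbitrary spaces, they are the axioms that
imply a form of $\BDN$ for trees. This principle is strictly weaker than
arithmetical comprehension, but it does not follow from Ramsey's theorem for
pairs, nor even from the totality of $\Pi^1_2$ statements that admit cone
avoidance with arithmetical solutions. No other case occurs: relative to an
oracle, the axiom required for a given space depends only on whether the space
is locally compact, $\sigma$-compact, or neither.
\medskip

\noindent\textsl{Keywords:} Reverse mathematics; Continuous modulus; Code of a
continuous function; Boundedness principle; Ramsey's theorem for pairs\\[3pt]
\noindent\textsl{MSC2020:} 03B30; 03F35; 03F60; 03D80
\end{abstract}

\section{Introduction}

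In 2002, Kohlenbach~\cite{Koh02} observed that the continuous functions of
second-order arithmetic carry more information than the
$\varepsilon$-$\delta$ definition supplies: a functional on the Baire space has
a code precisely when it has a continuous modulus of continuity. Fujiwara and
Kawai~\cite{FK} established the same correspondence for real-valued functions on
$[0,1]$ and the codes of Loeb~\cite{Loeb}. They also showed that uniform
continuity of all such functions is equivalent to the decidable fan theorem.
Results of this kind, constructive or classical, apply to ordinary continuous
functions to the extent that the following principle is available:
\begin{description}
\item[($\COD$)] Every continuous real-valued function on a complete separable
metric space has a code.
\end{description}

Our subject is the axioms needed to prove $\COD$. Arithmetical comprehension
($\ACA$) suffices. Some axiom is needed, as Kohlenbach~\cite[Section~4]{Koh02}
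showed by means of a priority construction of Harrington. On compact domains,
weak K\"onig's lemma ($\WKL$) suffices. This is due to Kohlenbach and Normann
for the Cantor space~\cite{Koh02}; for $[0,1]$, see Normann and
Sanders~\cite{NS} and, with a constructive proof, Kawai~\cite{Kawai}. For
non-compact spaces, these results leave the range between $\WKL$ and $\ACA$
undecided. A reversal in the usual sense is impossible: $\COD$ holds in the
model of continuous functionals over any model of $\RCA$, so it has no new
second-order consequences. The appropriate question is \emph{which second-order
axioms imply it}.

We answer this question for all theories containing $\WKL$. The answer comes
from constructive reverse mathematics. A countable set $A\subseteq\Nat$ is
\emph{pseudobounded} if every sequence $(x_m)$ in $A$ eventually satisfies
$x_m<m$, and Ishihara's principle $\BDN$~\cite{Ish} says that such a set is
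bounded. Classically this is trivial, but the following two uniform versions
are not (see Definition~\ref{def:pb}):
\begin{description}
\item[($\BDs$)] Every pseudobounded sequence of countable sets of natural
numbers has a sequence of bounds.
\item[($\BDt$)] Every pseudobounded set of finite sequences is contained in a
well-founded tree.
\end{description}
Write $\CODs$ for the restriction of $\COD$ to $\sigma$-compact spaces. In
Section~\ref{sec:exact}, we show that a second-order theory containing $\WKL$
yields $\CODs$ if and only if it proves $\BDs$, and yields $\COD$ if and only if
it proves $\BDt$.

The two principles behave quite differently. In Section~\ref{sec:ramsey}, we
derive $\BDs$ from stable Ramsey's theorem for pairs ($\SRT$). Thus a purely
combinatorial axiom, strictly weaker than $\ACA$, produces moduli of
continuity. A variant of Harrington's construction shows that $\WKL$ cannot take
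its place. In Section~\ref{sec:tree}, we show that $\BDt$ does not follow from
Ramsey's theorem for pairs ($\RT$) together with $\WKL$. Indeed, it fails in an
$\omega$-model of \emph{all} $\Pi^1_2$ statements that admit cone avoidance with
arithmetical solutions. Nevertheless, $\BDt$ does not imply $\ACA$.

One may ask whether other spaces give rise to other principles. In
Section~\ref{sec:spaces}, we show that they do not. Relative to an oracle, the
second-order axiom required in addition to $\WKL$ on a complete separable metric
space $X$ is as follows:
\begin{center}
\begin{tabular}{lll}
$X$ & exact requirement & example\\ \hline
locally compact & none & $\Real^n$\\
$\sigma$-compact, not locally compact & $\BDs$ & the hedgehog with $\aleph_0$ spines\\
not $\sigma$-compact & $\BDt$ & $\Baire$, $\ell^2$, $C[0,1]$
\end{tabular}
\end{center}

Our base theory is Kohlenbach's $\RCAo$~\cite{Koh05}, that is,
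$\mathrm{E}\text{-}\mathrm{PRA}^{\omega}+\mathrm{QF}\text{-}\mathrm{AC}^{1,0}$
with classical logic. The unprovability results apply a fortiori to its
intuitionistic fragment. For second-order arithmetic we follow
Simpson~\cite{Sim}, using function variables where convenient.

\begin{notation}
The letters $\sigma,\tau,\rho,\nu$ denote finite sequences of natural numbers.
They are identified with numbers by a bijection under which no entry of a
sequence exceeds its number. We use $\lh{\sigma}$ for length, $*$ for
concatenation, $\preccurlyeq$ for the initial segment relation, and
$\overline{\alpha}n$ for the first $n$ entries of $\alpha$. We put
$\widehat{\sigma}=\sigma*0^{\omega}$, and $[\sigma]$ is the set of infinite
extensions of $\sigma$. The formula $\sigma\le h$ means that $\sigma(j)\le h(j)$
for all $j<\lh{\sigma}$, and $\alpha\le h$ is read likewise. A tree is
\emph{well-founded} if it has no infinite path. The $\omega$-models of $\RCA$
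are the Turing ideals, and those of $\WKL_0$ are the \emph{Scott ideals}. The
$e$-th Turing functional is $\Theta_e$.
\end{notation}

\section{Codes and boundedness principles}

\subsection{Continuous functions and their codes}

A complete separable metric space $X$ is presented by a dense sequence $(a_l)$
and the distances between its terms~\cite[II.5]{Sim}. A \emph{basic ball} is an
open ball with centre some $a_l$ and positive rational radius.

\begin{definition}
A \emph{name} of $x\in X$ is an $\alpha\in\Baire$ such that
$\dist(a_{\alpha(j)},x)\le 2^{-j}$ for all $j$. It is \emph{strict} if all these
inequalities are strict. The space $X$ is \emph{$\sigma$-compact} if there is a
sequence $(\beta_i)$ such that every point has a strict name bounded by some
$\beta_i$.

A \emph{function} $f\colon X\to\Real$ is given by a functional
$\Phi\colon\Baire\to\Baire$ that sends the names of each $x$ to names of $f(x)$.
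Here $\Phi(\alpha)(k)$ is read as a rational number. \emph{Continuous} means
pointwise $\varepsilon$-$\delta$ continuous. A \emph{code} of $f$ is an
enumeration of triples $(B,q,k)$, with $B$ a basic ball and $q$ rational, such
that
\begin{enumerate}
\item $\lh{f(y)-q}\le 2^{-k}$ for every listed $(B,q,k)$ and every $y\in B$;
\item for all $x$ and $k$, some listed $(B,q,k)$ has $x\in B$.
\end{enumerate}
\end{definition}

Such a code carries the same information as one in the sense of
\cite[II.6.1]{Sim}. We use two results of Kohlenbach. Recall that $(\exists^2)$
asserts the existence of a functional deciding $\exists n\,(\alpha(n)=0)$; it
implies $\ACA$.

\begin{proposition}[{\cite[Section~3]{Koh05}, \cite[Proposition~4.10]{Koh02}}]
\label{prop:Koh}
\leavevmode
\begin{enumerate}
\item $\RCAo$ proves that either $(\exists^2)$ holds or every functional
$\Baire\to\Baire$ is continuous.
\item $\RCAo+\WKL$ proves that for every continuous $\Phi\colon\Cantor\to\Baire$
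there is a function $d$ such that $\Phi(\gamma)(i)$ depends only on
$\overline{\gamma}d(i)$.
\end{enumerate}
\end{proposition}

\begin{lemma}[$\RCAo+\WKL$]\label{lem:unif}
Let $G\colon\Baire\to\Nat$ be continuous. For every sequence $(h_i)$ there is a
function $d$ such that $G(\alpha)=G(\alpha')$ whenever $\alpha,\alpha'\le h_i$
and $\overline{\alpha}d(i)=\overline{\alpha'}d(i)$.
\end{lemma}
\begin{proof}
Cut $\gamma\in\Cantor$ into consecutive blocks of lengths $h_i(j)+1$, and let
$\pi_i(\gamma)(j)$ be the number of ones in block $j$. Apply
Proposition~\ref{prop:Koh}(2) to $\Phi(\gamma)(i)=G(\pi_i(\gamma))$. Each
$\alpha\le h_i$ has a preimage under $\pi_i$ in which the ones come first in
every block. If $\alpha$ and $\alpha'$ agree below $d(i)$, then so do these
preimages.
\end{proof}

Given $\Phi$, define $G_\Phi(\seq{k}*\alpha)=\Phi(\alpha)(k)$. Say that $\sigma$
\emph{secures} $G$ if $G$ is constant on $[\sigma]$. Put
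\[
 O_\sigma=\{\,y\in X\mid \dist(a_{\sigma(j)},y)<2^{-j}\text{ for all }j<\lh{\sigma}\,\}.
\]
The sets $O_\sigma$ are, uniformly in $\sigma$, unions of enumerable families of
basic balls.

\begin{lemma}[$\RCAo$]\label{lem:secure}
Let $f\colon X\to\Real$ be given by $\Phi$.
\begin{enumerate}
\item If $\Phi$ is continuous, then so is $f$.
\item Suppose that there is an enumerable family of sequences securing $G_\Phi$
with the following property: for every $k$, every point has a strict name
$\alpha$ such that $\seq{k}*\alpha$ extends a member of the family. Then $f$ has
a code.
\item If $f$ is continuous and $\ACA$ holds, then $f$ has a code.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $y\in O_\sigma$ has a name extending $\sigma$: replace the first
$\lh{\sigma}$ entries of any name of $y$ by $\sigma$. Hence, if $G_\Phi$ has the
constant value $q$ on $[\seq{k}*\sigma]$, then $\lh{f-q}\le2^{-k}$ on
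$O_\sigma$. Moreover, every $x$ has a strict name $\alpha$, and then
$x\in O_{\overline{\alpha}m}$ for all $m$. This gives 1. For 2, close the family
under extension, and for each member $\seq{k}*\sigma$ with value $q$, list the
triples $(B,q,k)$ for the balls $B$ making up $O_\sigma$. For 3, list all
$(B,q,k)$ such that $\lh{f(a_l)-q}\le2^{-k}$ for every $a_l\in B$. This
condition is arithmetical in the sequence $(f(a_l))$.
\end{proof}

\subsection{Pseudoboundedness}

\begin{definition}\label{def:pb}
A function $b\colon\Nat^2\to\Nat$ is \emph{pseudobounded} if
\[
 \forall h\,\exists d\,\forall n\,\forall m\ge d(n)\,\forall s\le h(m)\;\;b(n,s)<m,
\]
where $h$ and $d$ range over functions. The principle $\BDs$ states that every
pseudobounded $b$ has a \emph{bound}, that is, a function $\delta$ with
$b(n,s)<\delta(n)$ for all $n,s$.

A set $E$ of finite sequences is \emph{pseudobounded} if for every sequence of
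functions $(h_i)$ there is a function $d$ such that
\[
 \sigma\in E\ \wedge\ \sigma\le h_i\ \rightarrow\ \lh{\sigma}<d(i).
\]
The principle $\BDt$ states that every pseudobounded $E$ is a subset of a
well-founded tree.
\end{definition}

The first condition says that the sets $\{b(n,s)\mid s\in\Nat\}$ are
pseudobounded in Ishihara's sense, uniformly in $n$. In $\BDt$, the tree must
exist as a set, whereas the closure of $E$ under initial segments is only
$\Sigma^0_1$-definable. For $b\colon\Nat^2\to\Nat$, put
\[
 E_b=\{\,\seq{n}*0^m*\seq{s+1}\mid b(n,s)\ge m\,\}.
\]

\begin{lemma}[$\RCA$]\label{lem:pb}
\leavevmode
\begin{enumerate}
\item If $E$ is pseudobounded, then every $\alpha$ has an initial segment with
no extension in $E$.
\item Suppose that there is an enumeration of pairs $(\sigma,v)$ such that every
$\alpha$ extends some listed $\sigma$, and $\lh{\rho}<v$ whenever $(\sigma,v)$
is listed and $\sigma\preccurlyeq\rho\in E$. Then $E$ is contained in a
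well-founded tree.
\item If $b$ is pseudobounded, then so is $E_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Otherwise, find $\rho_m\in E$ extending $\overline{\alpha}m$ for every $m$.
Let $h(j)$ be the maximum of $\alpha(j)$ and those $\rho_m(j)$, $m\le j$, that
are defined. Then $\rho_m\le h$ for all $m$, although the lengths
$\lh{\rho_m}$ are unbounded.

2. Take the tree of all $\rho$ such that none of the first $\lh{\rho}$ pairs
$(\sigma,v)$ has both $\sigma\preccurlyeq\rho$ and $v\le\lh{\rho}$.

3. Given $(h_i)$, put $h(m)=\max_{i\le m}h_i(m+1)$, and let $d$ correspond to
$h$. Suppose that $\seq{n}*0^m*\seq{s+1}\in E_b$ is bounded by $h_i$. Then
$n\le h_i(0)$. If $m\ge i$, then $s\le h(m)$ and $b(n,s)\ge m$, so $m<d(n)$.
Hence $m$ is bounded by a function of $i$.
\end{proof}

\begin{corollary}[$\RCA$]\label{cor:impl}
$\ACA$ implies $\BDt$, and $\BDt$ implies $\BDs$.
\end{corollary}
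\begin{proof}
The first implication follows from Lemma~\ref{lem:pb}(1). For the second, let
$U\supseteq E_b$ be a well-founded tree, and let $\delta(n)$ be the least $m$
with $\seq{n}*0^m\notin U$.
\end{proof}

\section{Exact axioms for coding}\label{sec:exact}

\subsection{From boundedness to codes}

The set $E$ in the next proof records where the values of a functional change,
as in Berger's treatment of c-bars~\cite{Ber}.

\begin{proposition}[$\RCAo+\WKL$]\label{prop:pos}
$\BDt$ implies $\COD$, and $\BDs$ implies $\CODs$.
\end{proposition}
\begin{proof}
Let $f\colon X\to\Real$ be continuous and given by $\Phi$. By
Proposition~\ref{prop:Koh}(1) and Lemma~\ref{lem:secure}(3), we may assume that
$G=G_\Phi$ is continuous. Put
\[
 E=\{\,\sigma*\seq{l}\mid G(\widehat{\sigma})\ne G(\widehat{\sigma*\seq{l}})\,\}.
\]
By Lemma~\ref{lem:unif}, $E$ is pseudobounded. If $\sigma$ has no proper
extension in $E$, then $G(\widehat{\tau})=G(\widehat{\sigma})$ for all
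$\tau\succcurlyeq\sigma$, so $\sigma$ secures $G$ by continuity.

Assume $\BDt$, and let $U\supseteq E$ be a well-founded tree. Then
Lemma~\ref{lem:secure}(2) applies to the complement of $U$.

Now assume $\BDs$, and let $(\beta_i)$ witness that $X$ is $\sigma$-compact. Let
$(\gamma_n)$ list the sequences $\seq{k}*\beta_i$. If $s$ is the number of some
$\rho\in E$, let $b(n,s)$ be the largest $m<\lh{\rho}$ with
$\overline{\rho}m\le\gamma_n$. Otherwise let $b(n,s)=0$.

We check that $b$ is pseudobounded. Let $h$ be given; we may assume it
nondecreasing. Let $d$ witness the pseudoboundedness of $E$ for the sequence
$(\max(\gamma_n,h))_n$. Suppose that $s\le h(m)$ and $b(n,s)\ge m\ge1$, and let
$\rho\in E$ have number $s$. Then $\rho(j)\le\gamma_n(j)$ for $j<m$, and
$\rho(j)\le s\le h(j)$ for $m\le j<\lh{\rho}$. Hence $m<\lh{\rho}<d(n)$, as
required.

Let $\delta$ be a bound of $b$. A sequence $\sigma\le\gamma_n$ of length
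$\delta(n)$ has no proper extension in $E$, so it secures $G$. Apply
Lemma~\ref{lem:secure}(2) to the family of these sequences.
\end{proof}

\subsection{A type structure over a model of $\WKL_0$}

Fix a model $(M,S)$ of $\WKL_0$, not necessarily an $\omega$-model, and regard
$S$ as a set of functions $M\to M$. In this subsection, Turing functionals are
understood in the sense of $(M,S)$ and may use an oracle from $S$.

\begin{definition}
Let $\F$ be the set of maps $\Phi\colon S\to S$ with the following property. For
every sequence $(h_i)$ in $S$, there is a Turing functional $\Theta$ such that
$\Theta(i,\alpha)=\Phi(\alpha)$ whenever $i\in M$, $\alpha\in S$ and
$\alpha\le h_i$.
\end{definition}

\begin{lemma}\label{lem:closure}
$\F$ contains the identity and is closed under pairing and composition. If
$\Phi\in\F$ and $\Theta$ is a Turing functional that is total on the range of
$\Phi$, then $\Theta\circ\Phi\in\F$.
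\end{lemma}
\begin{proof}
Only composition needs an argument. Let $\Phi,\Psi\in\F$, and let $\Theta$
compute $\Phi$ below $(h_i)$. For all $i,j$, the tree of $\sigma\le h_i$ on
which $\Theta(i,\sigma)(j)$ has not converged within $\lh{\sigma}$ steps has no
path. By bounded K\"onig's lemma~\cite[IV.1.4]{Sim}, it is finite. Searching for
its height, we obtain $(h'_i)$ in $S$ such that $\alpha\le h_i$ implies
$\Phi(\alpha)\le h'_i$. If $\Theta'$ computes $\Psi$ below $(h'_i)$, then
$\Theta'(i,\Theta(i,\alpha))$ computes $\Psi\circ\Phi$ below $(h_i)$.
\end{proof}

We extend $\F$ to all finite types by the method of probes, as in the C-spaces
of Escard\'o and Xu~\cite{EX}.

\begin{proposition}\label{prop:model}
There is a model $\A(S)$ of $\RCAo$ whose objects of types $0$, $1$ and $1\to1$
are $M$, $S$ and $\F$. In $\A(S)$, every function from a complete separable
metric space to $\Real$ is continuous.
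\end{proposition}
\begin{proof}
For each type $\kappa$ we define a set $A_\kappa$ and a set $P_\kappa$ of maps
$S\to A_\kappa$, called \emph{probes}. Put $A_0=M$ and
$P_0=\{\alpha\mapsto\Phi(\alpha)(0)\mid\Phi\in\F\}$. Let $A_{\kappa\to\lambda}$
consist of the functions $u\colon A_\kappa\to A_\lambda$ such that
$u\circ p\in P_\lambda$ for all $p\in P_\kappa$. A map
$q\colon S\to A_{\kappa\to\lambda}$ is a probe if
\begin{equation}\label{eq:probe}
 \bigl(\alpha\mapsto q(\Phi(\alpha))(p(\alpha))\bigr)\in P_\lambda
 \qquad\text{for all $\Phi\in\F$ and $p\in P_\kappa$.}
\end{equation}
Each $P_\kappa$ contains the constant maps and is closed under precomposition
with members of $\F$. Give products the componentwise probes. By
\eqref{eq:probe}, application preserves probes, and currying takes
probe-preserving maps to probe-preserving maps. Thus the combinators are
present. Extensionality holds because the objects are functions.

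We identify the lower types. By Lemma~\ref{lem:closure}, $S\subseteq A_1$ and
$\F\subseteq P_1$. Conversely, let $q\in P_1$. By \eqref{eq:probe}, the map
$\seq{n}*\alpha\mapsto q(\alpha)(n)$ belongs to $P_0$. Given $(h_i)$, compute
this map below the bounds $\seq{n}*h_i$, indexed by the pairs $(i,n)$. This
gives a Turing functional that computes $q(\alpha)$ from $i$ and
$\alpha\le h_i$. So $q$ takes values in $S$ and belongs to $\F$. Hence $P_1=\F$
and, considering constant $q$, also $A_1=S$. Since the identity is a probe, it
follows that $A_2=P_0$ and $A_{1\to1}=\F$.

Up to pairing of arguments, the type-zero recursor is a total Turing functional,
so it preserves probes. For every term $t$ of type $0$ with parameters, the
function $\lambda n.t$ belongs to $S$, which gives quantifier-free induction.
Suppose that $\forall\alpha\,\exists n\;t(\alpha,n)=0$. The map
$\alpha\mapsto\lambda n.t(\alpha,n)$ belongs to $\F$, and the search for a least
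zero is total on its range. Lemma~\ref{lem:closure} therefore gives a choice
functional in $A_2$. Thus $\A(S)$ satisfies $\RCAo$.

No Turing functional decides $\exists n\,(\alpha(n)=0)$ on binary sequences, so
$(\exists^2)$ fails. The last assertion follows from
Proposition~\ref{prop:Koh}(1) and Lemma~\ref{lem:secure}(1).
\end{proof}

\begin{lemma}\label{lem:Lambda}
If $E$ is pseudobounded in $(M,S)$, then $\A(S)$ contains the functional
\[
 \Lambda_E(g)=\max\bigl(\{0\}\cup\{\lh{\sigma}\mid\sigma\in E,\ \sigma\le g\}\bigr).
\]
\end{lemma}
\begin{proof}
Let $d$ correspond to $(h_i)$. For $g\le h_i$, we compute $\Lambda_E(g)$ by
inspecting the finitely many $\sigma\le g$ of length less than $d(i)$.
\end{proof}

\subsection{From codes to boundedness}

\begin{proposition}\label{prop:neg}
If $\A(S)$ satisfies $\COD$, then $(M,S)$ satisfies $\BDt$. If $\A(S)$ satisfies
$\CODs$, then $(M,S)$ satisfies $\BDs$.
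\end{proposition}
\begin{proof}
Give $\Baire$ its usual metric, with the sequences $\widehat{\sigma}$ as the
dense set. A total Turing functional converts names into the sequences they
name. So $\Lambda_E$ defines in $\A(S)$ a continuous function $\Baire\to\Real$
whenever $E$ is pseudobounded. A code of this function gives an enumeration of
pairs $(\sigma,v)$ such that $\Lambda_E<v$ on $[\sigma]$ and the cylinders
$[\sigma]$ cover $\Baire$. If $\sigma\preccurlyeq\rho\in E$, then
$\lh{\rho}\le\Lambda_E(\widehat{\rho})<v$. Now apply Lemma~\ref{lem:pb}(2).

Next, let $b$ be pseudobounded. Let $X_0$ be the closed subspace of $\Baire$
consisting of the points $\seq{n}*0^\omega$ and
$\seq{n}*0^m*\seq{s+1}*0^\omega$, presented by a list of all of them. Every
point has a constant name, so $X_0$ is $\sigma$-compact. The restriction of
$\Lambda_{E_b}$ to $X_0$ vanishes at each $\seq{n}*0^\omega$. From a code of it
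we find, by search, a number $\delta(n)$ such that $\Lambda_{E_b}<1$ on
$X_0\cap[\seq{n}*0^{\delta(n)}]$. Then $\seq{n}*0^{\delta(n)}*\seq{s+1}$ is not
in $E_b$ for any $s$, so $\delta$ is a bound of $b$.
\end{proof}

The results of this section combine as follows.

\begin{theorem}\label{thm:exact}
Let $T$ be any set of second-order sentences containing $\WKL_0$.
\begin{enumerate}
\item $\RCAo+T$ proves $\CODs$ if and only if $T$ proves $\BDs$.
\item $\RCAo+T$ proves $\COD$ if and only if $T$ proves $\BDt$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:pos} in one direction. In the other, apply
Propositions~\ref{prop:model} and~\ref{prop:neg} to an arbitrary model of $T$.
\end{proof}

\section{Sequential boundedness and Ramsey's theorem}\label{sec:ramsey}

A colouring $c(x,y)\in\{0,1\}$ of the pairs $x<y$ is \emph{stable} if $c(x,y)$
is eventually constant in $y$ for each $x$. The principle $\RT$ states that
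every colouring has an infinite homogeneous set, and $\SRT$ is its restriction
to stable colourings.

The idea of the next proof is to colour by the parity of the number of times
that a tentative bound has been revised. Between consecutive elements of a
homogeneous set, revisions must then come in pairs. But two revisions within one
gap are exactly what pseudoboundedness eventually excludes.

\begin{proposition}[$\RCA$]\label{prop:SRT}
$\SRT$ implies $\BDs$.
\end{proposition}
\begin{proof}
Let $b$ be pseudobounded. Replacing $b(n,s)$ by
$\max_{n'\le n,\,s'\le s}b(n',s')$ preserves this property, so we may assume
that $b$ is nondecreasing in both arguments. For each $x$, the function
$b(x,\cdot)$ is bounded. Otherwise $h(m)=\min\{s\mid b(x,s)\ge m\}$ would be
total and would contradict pseudoboundedness.

Define the \emph{marks} of $x$ as follows. The number $0$ is a mark. If $t$ is a
mark, then the next mark is the least $s>t$ with $b(x,s)\ge t$, provided that
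there is one. Whether $s$ is a mark of $x$ is decided by recursion on $s$. Put
\[
 c(x,y)=\text{the parity of the number of marks of $x$ that are at most $y$}.
\]
A mark exceeding all values of $b(x,\cdot)$ is the last one. Hence the marks of
each $x$ are bounded, and $c$ is stable.

Let $H$ be an infinite homogeneous set, and let $h(m)$ be the least element of
$H$ greater than $m$. By pseudoboundedness, there is $d$ such that
\begin{equation}\label{eq:gap}
 b(x,h(m))<m\qquad\text{whenever }m\ge d(x).
\end{equation}
For $x\in H$, let $y_x$ be the least element of $H$ greater than $x$ and $d(x)$.
We claim that $x$ has no mark greater than $y_x$.

Suppose that $t$ is the least such mark. Let $u<v$ be the consecutive elements
of $H$ with $u<t\le v$. Then $u\ge y_x$, so $t$ is the first mark in $(u,v]$.
Since $c(x,u)=c(x,v)$, this interval contains an even number of marks. It
therefore contains the mark $t'$ that follows $t$. Thus
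\[
 b(x,h(u))=b(x,v)\ge b(x,t')\ge t>u,
\]
which contradicts \eqref{eq:gap}. This proves the claim.

Let $t\le y_x$ be the last mark of $x$. Then $b(x,s)<t$ for all $s>t$, and hence
for all $s$. Put $\delta(n)=y_x$, where $x$ is the least element of $H$ with
$x\ge n$. Then $\delta$ is a bound of $b$.
\end{proof}

The following construction is in the spirit of Harrington's, as used in
\cite[Section~4]{Koh02}. Each strategy guesses which of the earlier programs are
total and waits for those.

\begin{proposition}\label{prop:HIF}
Let $S$ be a Turing ideal and $Z\in S$. If every function in $S$ is bounded by a
$Z$-computable function, then $\BDs$ fails in $S$.
\end{proposition}
\begin{proof}
Let $(\varphi_j)$ list the partial $Z$-computable functions. By convention, a
value computed by stage $s$ is less than $s$. Let $\ell_j(s)\le s$ be the length
of the longest initial segment of $\Nat$ on which $\varphi_j$ has converged by
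stage $s$. Let $n$ range over codes of pairs $(e,v)$ with
$v\in(\Nat\cup\{\infty\})^{e+1}$. Say that $n$ \emph{acts} at the first stage
$s$, if any, at which $\ell_e(s)>n$ and every $j\le e$ satisfies
\[
 \bigl(v_j<\infty\ \wedge\ \ell_j(s)\le v_j\bigr)\quad\text{or}\quad
 \bigl(v_j=\infty\ \wedge\ \ell_j(s)>\varphi_e(n)\bigr).
\]
Put $b(n,s)=\varphi_e(n)$ if $n$ has acted by stage $s$, and $b(n,s)=0$
otherwise. Then $b$ is $Z$-computable.

If $\varphi_e$ is total, take $v_j=\lim_s\ell_j(s)$ for $j\le e$. The
corresponding $n$ acts, so $\varphi_e$ is not a bound of $b$. Hence $b$ has no
bound in $S$.

To see that $b$ is pseudobounded in $S$, it suffices to treat a total
$h=\varphi_j$. We compute $d(n)$ for $n=(e,v)$ by cases.
\smallskip

\noindent\emph{Case $e\ge j$ and $v_j=\infty$}: Put $d(n)=1$. Indeed, suppose
that $b(n,s)\ge m\ge1$. Then $n$ acted at a stage $t\le s$ with
$\ell_j(t)>\varphi_e(n)\ge m$, so $h(m)<t\le s$.
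\smallskip

\noindent\emph{Case $e\ge j$ and $v_j<\infty$}: Find $t$ with $\ell_j(t)>v_j$.
Then $n$ cannot act after stage $t$, so put $d(n)=b(n,t)+1$.
\smallskip

\noindent\emph{Case $e<j$}: If $\varphi_e$ is total, put $d(n)=\varphi_e(n)+1$.
Otherwise $\ell_e$ is bounded, so only finitely many $n$ with this $e$ act, and
a constant serves as $d(n)$.
\smallskip

The last case uses only finitely much information about the $e<j$. Hence $d$ is
$Z$-computable.
\end{proof}

By iterating the hyperimmune-free basis theorem~\cite{JS}, every $Z$ lies in a
Scott ideal satisfying the hypothesis of Proposition~\ref{prop:HIF}. We have
thus obtained the following.

\begin{theorem}\label{thm:sigma}
$\RCAo+\WKL+\SRT$ proves that every continuous real-valued function on a
$\sigma$-compact complete separable metric space has a code. The theory
$\RCAo+\WKL$ does not.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exact} and Propositions~\ref{prop:SRT} and~\ref{prop:HIF}.
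\end{proof}

\section{Boundedness for trees and cone avoidance}\label{sec:tree}

\subsection{Cone avoiding principles do not imply $\BDt$}

\begin{definition}
A sentence $\forall I\,\exists Y\,\theta(I,Y)$, with $\theta$ arithmetical,
\emph{admits arithmetical cone avoidance} if the following holds. Whenever
$I\le_T Z$ and $C\not\le_T Z$, there is a set $Y$ arithmetical in $Z\oplus C$
such that $\theta(I,Y)$ and $C\not\le_T Z\oplus Y$. Let $\Gamma$ be the set of
all such sentences.
\end{definition}

The set $\Gamma$ contains $\WKL$, since the cone avoidance construction of
Jockusch and Soare~\cite{JS} is computable in $Z'\oplus C$. It contains $\RT$ by
the theorem of Dzhafarov and Jockusch~\cite{DJ}, which in relativised form
provides a homogeneous set $Y$ with $C\not\le_T Z\oplus Y$ and
$(Z\oplus Y)''\le_T Z''$.

Fix a set $Z$ and put $K=Z'$. There are uniformly $Z$-computable trees $T_m$,
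for $m\ge1$, such that $T_m$ has a unique path $p_m$ and
$p_m\equiv_T Z^{(m)}$. Indeed, let $p_m$ record, for every $r<m$ and $e$,
whether $\Theta_e^{Z^{(r)}}(e)$ converges, and if so, at which stage. Being this
function is a $\Pi^0_1(Z)$ property.

Order $T_m$ by the Kleene--Brouwer order: $\sigma<\tau$ if $\sigma$ properly
extends $\tau$, or $\sigma$ is smaller at the first position where the two
differ. An infinite descending sequence $w$ in $T_m$ converges entrywise to a
path. Hence
\begin{equation}\label{eq:jump}
 Z^{(m)}\le_T w'.
\end{equation}
The point is that $w$ itself can be computationally weak.

\begin{lemma}\label{lem:desc}
Let $Y\ge_T Z$ be arithmetical in $Z$, with $K\not\le_T Y$ and
$Z^{(m)}\not\le_T Y'$. Then $T_m$ has an infinite descending sequence $w$,
arithmetical in $Z$, such that $K\not\le_T Y\oplus w$.
\end{lemma}
\begin{proof}
Write $p=p_m$. Let $L$ be the set of nodes of $T_m$ that are below every
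$\overline{p}k$, that is, the nodes branching off to the left of $p$. Put
$R=T_m\setminus L$. Then $L$ is an initial segment of the order, and $R$ has no
least element. Since $p(k)$ is the least $l$ with
$\overline{p}k*\seq{l}\in R$, and $p\not\le_T Y'$, the set $L$ is not c.e.\ in
$Y$.

A \emph{condition} is a nonempty finite descending sequence in $R$. We claim
that for every condition $u$ and every $e$, one of the following holds:
\begin{enumerate}
\item some condition $v$ extending $u$ has
$\Theta_e^{Y\oplus v}(x){\downarrow}\ne K(x)$ for some $x$;
\item for some $x$, no condition $v$ extending $u$ has
$\Theta_e^{Y\oplus v}(x){\downarrow}$.
\end{enumerate}
Suppose that both fail. A \emph{splitting} is a pair $v_0,v_1$ of finite
descending sequences in $T_m$ extending $u$ such that $\Theta_e^{Y\oplus v_0}$
and $\Theta_e^{Y\oplus v_1}$ converge to different values on some input. Let $W$
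be the set of nodes that lie at or below the last entries of both members of
some splitting. Then $W$ is c.e.\ in $Y$. Since 1 fails, no splitting consists
of two conditions, so $W\subseteq L$. As $L$ is not c.e.\ in $Y$, we can fix
$\eta\in L\setminus W$. No splitting has all its entries above $\eta$, whereas
every condition lies above $\eta$.

Given $x$, search for a finite descending sequence $v$ in $T_m$ that extends
$u$, lies above $\eta$, and has $\Theta_e^{Y\oplus v}(x){\downarrow}$. Since 1
and 2 fail, some condition has these properties and gives the value $K(x)$. So
the search halts, and by the choice of $\eta$ it returns $K(x)$. Thus
$K\le_T Y$, a contradiction. This proves the claim.

Now build $w$ as the union of a strictly increasing sequence of conditions,
securing 1 or 2 for $e$ at step $e$. The construction is computable in
$(Y\oplus p)''$.
\end{proof}

\begin{proposition}\label{prop:Gamma}
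Every set $Z$ belongs to a Scott ideal that satisfies all sentences of $\Gamma$
and in which $\BDt$ fails.
\end{proposition}
\begin{proof}
We build $Z=Y_0\le_T Y_1\le_T\cdots$, all arithmetical in $Z$ and none computing
$K$. At even steps, we join a solution to an instance of a sentence of $\Gamma$,
arranging that every instance computable from some $Y_i$ is eventually treated.
At an odd step $i$, we choose $m\ge i$ with $Z^{(m)}\not\le_T Y_i'$ and join a
descending sequence in $T_m$ given by Lemma~\ref{lem:desc}. Let $S$ be the ideal
generated by the $Y_i$. It satisfies $\Gamma$, and $K\notin S$.

Let $V_n$ be the tree consisting of the empty sequence and all $\seq{m}*u$,
where $m>n$ and $u$ is a finite descending sequence in $T_m$. Each $V_n$ has a
path in $S$. Fix a $Z$-computable enumeration $(K_s)$ of $K$, and put
\[
 E=\{\,\seq{n}*\sigma*\seq{s}\mid \sigma\in V_n,\ \lh{\sigma}\le s,\
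 \text{$n$ enters $K$ at stage $s$}\,\}.
\]
This set is $Z$-computable.

We show that $E$ is pseudobounded in $S$. Let $(h_i)$ be in $S$, and choose $r$
with $(h_i)\le_T Z^{(r)}$. For $n\ge r+2$ and any $i$, the tree
\[
 \{\,\sigma\in V_n\mid\seq{n}*\sigma\le h_i\,\}
\]
is finite. Otherwise it would have a path computable in $Z^{(r+1)}$, and
\eqref{eq:jump} would give $Z^{(m)}\le_T Z^{(r+2)}$ for some $m>r+2$. The height
of this tree can therefore be found by a search computable in $Z\oplus(h_i)$.
The members of $E$ beginning with some $n<r+2$ have lengths bounded by a
constant, because each $n$ enters $K$ at most once. Finally, a sequence bounded
by $h_i$ begins with some $n\le h_i(0)$. Together these facts give a function
$d\le_T Z\oplus(h_i)$ as required.

Suppose that $U\in S$ is a tree containing $E$ and having no path in $S$. Then
\[
 n\notin K\iff\exists\sigma\in V_n\,
 \bigl(\seq{n}*\sigma\notin U\ \wedge\ n\notin K_{\lh{\sigma}}\bigr).
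\]
For the forward direction, take a path $\alpha\in S$ of $V_n$ and note that
$\seq{n}*\alpha$ leaves $U$. For the converse, suppose that $\sigma\in V_n$ and
that $n$ enters $K$ at a stage $s>\lh{\sigma}$. Then
$\seq{n}*\sigma*\seq{s}\in E$, so $\seq{n}*\sigma\in U$. The equivalence gives
$K\le_T Z\oplus U$, contrary to $K\notin S$.
\end{proof}

\subsection{$\BDt$ does not imply arithmetical comprehension}

We use simultaneous cone avoidance: if $Y$ computes none of the sets
$C_0,C_1,\dots$, then every $Y$-computable instance of $\WKL$ or $\RT$ has a
solution whose join with $Y$ computes none of them (Jockusch and
Soare~\cite{JS}; Seetapun and Slaman~\cite{SS}).

\begin{proposition}\label{prop:notACA}
There is a Scott ideal that satisfies $\RT$ and $\BDt$ and does not contain
$\emptyset'$.
\end{proposition}
\begin{proof}
A \emph{state} is a pair $(Y,\mathcal{C})$, where $\mathcal{C}$ is a finite
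family of sets none of which is computable from $Y$. We build a sequence of
states, increasing in both components and starting from
$(\emptyset,\{\emptyset'\})$. The ideal $S$ generated by the first components
then omits every set ever placed in $\mathcal{C}$. Instances of $\WKL$ and $\RT$
are treated by simultaneous cone avoidance. It remains to treat a set
$E\le_T Y$ at a state $(Y,\mathcal{C})$.

For a function $h$, put
\[
 W_h=\{\,\tau\mid\text{some $\rho\in E$ extends $\tau$ and has
 $\rho(j)\le h(j)$ for $\lh{\tau}\le j<\lh{\rho}$}\,\}.
\]
If $E$ is pseudobounded in $S$ and $h\in S$, then $W_h\in S$. To see this, apply
pseudoboundedness to the functions $h_\tau$ obtained by overwriting the
beginning of $h$ with $\tau$.

We use Hechler forcing. A \emph{condition} is a pair $(\sigma,g)$ such that
$Y\oplus g$ computes no member of $\mathcal{C}$. Its \emph{members} are the
functions $h\in[\sigma]$ with $h(j)\ge g(j)$ for all $j\ge\lh{\sigma}$.
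Conditions are ordered by inclusion of their sets of members. A finite sequence
$\sigma'\succcurlyeq\sigma$ is \emph{compatible} with $(\sigma,g)$ if it is an
initial segment of a member. A condition \emph{defeats} $e$ if
$\Theta_e^{Y\oplus h}\ne W_h$ for all its members $h$.
\smallskip

\noindent\emph{Case 1: for every $e$, every condition has an extension that
defeats $e$.} For $C\in\mathcal{C}$ and any $e$, every condition $(\sigma,g)$
also has an extension all of whose members satisfy
$\Theta_e^{Y\oplus h}\ne C$. Otherwise a search through the compatible sequences
would compute $C$ from $Y\oplus g$. Meeting all these requirements in turn, we
obtain $h$ such that $(Y\oplus h,\mathcal{C}\cup\{W_h\})$ is a state. Pass to
this state. Then $E$ is not pseudobounded in $S$.
\smallskip

\noindent\emph{Case 2: for some $e$, some condition $(\sigma,g)$ has no
extension that defeats $e$.} Pass to the state $(Y\oplus g,\mathcal{C})$. Assume
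that $E$ is pseudobounded in $S$. Call $\nu$ \emph{certified} if there are
$\tau\preccurlyeq\nu$ and a compatible $\sigma'$ such that
\[
 \lh{\sigma}\le\lh{\tau},\qquad \lh{\sigma'}\le\lh{\nu},\qquad
 \Theta_e^{Y\oplus\sigma'}(\tau){\downarrow}=0,
\]
and $\nu(j)\le\sigma'(j)$ for $\lh{\sigma}\le j<\lh{\sigma'}$. The certified
sequences are c.e.\ in $Y\oplus g$.

A certified $\nu$ has no extension $\rho\in E$. Otherwise, extend $\sigma'$ to a
compatible $\sigma''$ of length $\lh{\rho}$ with $\sigma''(j)\ge\rho(j)$ for
$\lh{\sigma'}\le j<\lh{\rho}$. Every member $h$ of $(\sigma'',g)$ would have
$\tau\in W_h$ and $\Theta_e^{Y\oplus h}(\tau)=0$, so this condition would defeat
$e$.

Every $\alpha\in S$ has a certified initial segment. Indeed, by
Lemma~\ref{lem:pb}(1), some initial segment $\tau$ of $\alpha$ with
$\lh{\tau}\ge\lh{\sigma}$ has no extension in $E$. Since
$Y\oplus g\oplus\alpha\in S$, the pair $(\sigma,\max(g,\alpha))$ is a condition
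extending $(\sigma,g)$. It does not defeat $e$, so it has a member $h$ with
$\Theta_e^{Y\oplus h}=W_h$. In particular $\Theta_e^{Y\oplus h}(\tau)=0$. A
sufficiently long initial segment $\sigma'$ of $h$ now certifies
$\overline{\alpha}\lh{\sigma'}$.

Apply Lemma~\ref{lem:pb}(2) in $S$ to the pairs $(\nu,0)$ with $\nu$ certified.
It follows that $E$ is contained in a tree that is well-founded in $S$.
\smallskip

In both cases, the instance $E$ of $\BDt$ holds in $S$.
\end{proof}

We collect the results of this section.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item $\RCAo+\Gamma$ does not prove $\COD$. In particular, neither does
$\RCAo+\WKL+\RT$.
\item The second-order theory $\WKL_0+\BDt$ is strictly weaker than $\ACA$, and
it proves $\COD$ over $\RCAo$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exact}, Corollary~\ref{cor:impl}, and
Propositions~\ref{prop:Gamma} and~\ref{prop:notACA}.
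\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:Gamma} uses the arithmetical bound on
solutions. We do not know whether $\BDt$ follows from some $\Pi^1_2$ sentence
that admits cone avoidance without such a bound.
\end{remark}

\section{Classification of complete separable metric spaces}\label{sec:spaces}

In this section, $X$ is an actual complete separable metric space with a fixed
presentation, and topological terms have their ordinary meaning. Let $S$ be a
Turing ideal containing the presentation. We say that $X$ is \emph{coded over
$S$} if every $\omega$-model of $\RCAo$ with type-one part $S$ satisfies that
all continuous functions $X\to\Real$ have codes. In each lemma below, the set
$Z$ is understood to compute the presentation.

\begin{lemma}\label{lem:lc}
If $X$ is locally compact, there is $Z$ such that $X$ is coded over every Scott
ideal containing $Z$.
\end{lemma}
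\begin{proof}
Let $Z$ compute a cover of $X$ by totally bounded basic balls $B_i$, together
with functions $\beta_i$ such that the open balls of radius $2^{-j}$ about the
$a_l$, $l\le\beta_i(j)$, cover $B_i$. From any name of a point of $B_i$ we can
then compute a strict name bounded by $\beta_i$.

Let $f$ be given by $\Phi$. As in Proposition~\ref{prop:pos}, we may assume that
$\Phi$ is continuous. By Lemma~\ref{lem:unif}, there is $d$ such that, for
$\alpha\le\beta_i$, the value $\Phi(\alpha)(k)$ depends only on
$\overline{\alpha}d(i,k)$. Let $\sigma\le\beta_i$ have length $d(i,k)$. Each
point of $O_\sigma\cap B_i$ has a name that extends $\sigma$ and is bounded by
$\beta_i$. So $f$ is within $2^{-k}$ of $\Phi(\widehat{\sigma})(k)$ on
$O_\sigma\cap B_i$. For each $k$ these sets cover the space, and listing the
basic balls that make them up gives a code.
\end{proof}

The next two proofs use the following observation. Suppose that $Z$ enumerates
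triples $(m,B,l)$ such that, for each $m$, the basic balls $B$ cover $X$. Then
there is a total $Z$-computable functional $\alpha\mapsto g_\alpha$ such that,
if $\alpha$ names $x$, then for every $m$ some listed $(m,B,g_\alpha(m))$ has
$x\in B$. To compute $g_\alpha(m)$, search simultaneously for such a triple and
for $j,j'$ with $\dist(a_{\alpha(j)},a_{\alpha(j')})>2^{-j}+2^{-j'}$. If the
second search succeeds first, then $\alpha$ is not a name, and we output $0$.

\begin{lemma}\label{lem:notlc}
If $X$ is not locally compact, there is $Z$ such that every Scott ideal
$S\ni Z$ over which $X$ is coded satisfies $\BDs$.
\end{lemma}
\begin{proof}
Let $p$ have no compact neighbourhood. The closed ball of radius $2^{-m}$ about
$p$ is complete, hence not totally bounded. So, for some rational
$\varepsilon_m>0$, it contains points $p_{m,s}$ $(s\in\Nat)$ at mutual distances
at least $4\varepsilon_m$ and at distance at least $\varepsilon_m$ from $p$. Put
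\[
 u_{m,s}(x)=\max\bigl(0,\,1-\dist(x,p_{m,s})/\varepsilon_m\bigr).
\]
For fixed $m$, at most one $u_{m,s}$ is somewhere nonzero on a given open ball
of radius $\varepsilon_m$. Let $Z$ compute the $\varepsilon_m$, names of $p$ and
the $p_{m,s}$, and the set of triples $(m,B,l)$ such that $u_{m,s}$ vanishes on
$B$ for all $s>l$. If $\alpha$ names $x$, then $u_{m,s}(x)>0$ implies
$s\le g_\alpha(m)$.

Let $b$ be pseudobounded in $S$, and put
\[
 f(x)=\sup\{\,2^{-n}u_{m,s}(x)\mid b(n,s)\ge m\,\}.
\]
The terms with $n>k$ are less than $2^{-k}$. For a fixed $n$, every nonzero term
has $s\le g_\alpha(m)$ and $m<\Lambda_{E_b}(\seq{n}*(g_\alpha+1))$. Thus
approximations to $f(x)$ are obtained from $\alpha$ by total Turing functionals
and calls to $\Lambda_{E_b}$. By Lemmas~\ref{lem:pb}(3) and~\ref{lem:Lambda} and
Proposition~\ref{prop:model}, $f$ is a continuous function in $\A(S)$.

Since $f(p)=0$, a code of $f$ yields $\delta\in S$ such that $f<2^{-n}$ on the
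closed ball of radius $2^{-\delta(n)}$ about $p$. If $b(n,s)\ge\delta(n)$, then
$f(p_{\delta(n),s})\ge2^{-n}$, which is impossible. So $\delta$ is a bound of
$b$.
\end{proof}

\begin{lemma}\label{lem:notsigma}
If $X$ is not $\sigma$-compact, there is $Z$ such that every Scott ideal
$S\ni Z$ over which $X$ is coded satisfies $\BDt$.
\end{lemma}
\begin{proof}
By Hurewicz's theorem~\cite[Theorem~7.10]{Kec}, there is a homeomorphism $\iota$
of $\Baire$ onto a closed subset of $X$. Put $p_\sigma=\iota(\widehat{\sigma})$,
let $r_\sigma=2^{-s}$ where $s$ is the number of $\sigma$, and put
\[
 u_\sigma(x)=\max\bigl(0,\,1-\dist(x,p_\sigma)/r_\sigma\bigr).
\]
Call $(m,B,l)$ \emph{good} if $u_\sigma$ vanishes on $B$ whenever
$\lh{\sigma}>m$ and $\sigma(m)>l$. For each $m$, the balls of the good triples
cover $X$. Indeed, let $x\in X$. As $\iota$ is a closed embedding, there is
$\varepsilon>0$ such that $\gamma(m)$ is bounded on
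$\{\gamma\mid\dist(\iota(\gamma),x)<2\varepsilon\}$. Only finitely many $\sigma$
have $r_\sigma>\varepsilon$. So any basic ball containing $x$ and lying within
$\varepsilon$ of $x$ belongs to a good triple.

Let $Z$ compute the set of good triples and the set of pairs $(\sigma,B)$ with
$\iota([\sigma])\subseteq B$. Then $Z\oplus\gamma$ computes a name of
$\iota(\gamma)$, uniformly in $\gamma$. If $\alpha$ names $x$, then
$u_\sigma(x)>0$ implies $\sigma\le g_\alpha$.

Let $E$ be pseudobounded in $S$, and put
\[
 f(x)=\max\bigl(\{0\}\cup\{\,\lh{\sigma}\,u_\sigma(x)\mid\sigma\in E\,\}\bigr).
\]
Only the finitely many $\sigma\le g_\alpha$ of length at most
$\Lambda_E(g_\alpha)$ contribute. As before, $f$ is a continuous function in
$\A(S)$. From a code of $f$, enumerate the pairs $(\sigma,v)$ such that some
listed $(B,q,0)$ has $\iota([\sigma])\subseteq B$ and $q+1<v$. Every
$\gamma\in S$ extends one of these $\sigma$. If $\sigma\preccurlyeq\rho\in E$,
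then $\lh{\rho}\le f(p_\rho)<v$. Now apply Lemma~\ref{lem:pb}(2).
\end{proof}

\begin{theorem}\label{thm:spaces}
For every complete separable metric space $X$, there is a set $Z$ such that the
following hold for every Scott ideal $S$ containing $Z$.
\begin{enumerate}
\item If $X$ is locally compact, then $X$ is coded over $S$.
\item If $X$ is $\sigma$-compact but not locally compact, then $X$ is coded over
$S$ if and only if $S$ satisfies $\BDs$.
\item If $X$ is not $\sigma$-compact, then $X$ is coded over $S$ if and only if
$S$ satisfies $\BDt$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:lc}, \ref{lem:notlc} and~\ref{lem:notsigma} and
Proposition~\ref{prop:pos}. In case 2, let $Z$ also compute bounds $\beta_i$, as
in the proof of Lemma~\ref{lem:lc}, for a sequence of compact sets covering $X$.
Then $X$ is $\sigma$-compact in the sense of $S$.
\end{proof}

Say that a second-order theory \emph{suffices} for $X$ if, for some $Z$, the
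space $X$ is coded over every $\omega$-model of the theory that contains $Z$.

\begin{corollary}
Let $X$ be a complete separable metric space.
\begin{enumerate}
\item $\WKL_0$ suffices for $X$ if and only if $X$ is locally compact.
\item $\WKL_0+\SRT$ suffices for $X$ if and only if $\RCA+\Gamma$ suffices for
$X$, if and only if $X$ is $\sigma$-compact.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:spaces}, Corollary~\ref{cor:impl}, and
Propositions~\ref{prop:SRT}, \ref{prop:HIF} and~\ref{prop:Gamma}.
\end{proof}

\end{document}
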